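\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,algorithm,geometry}
\usepackage[round]{natbib}
\newtheorem{definition}{Definition}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\FDR}{\mathrm{FDR}}
\newcommand{\FDP}{\mathrm{FDP}}
\newcommand{\Pb}{\overline{\Phi}}
\newcommand{\Fb}{\overline{F}}
\newcommand{\hS}{\widehat{S}}

\begin{document}
\title{The Price of False Discovery Rate Control without Data Splitting}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Many procedures for false discovery rate (FDR) control look only at one vector of $z$-scores. Data-splitting methods use more information, and this paper shows that more is needed when the dependence among features is unknown. We first prove that a fraction of order $\rho$ of correlated signals can conceal any correlation of size $\rho$ among the null features: in every dimension, outside an event of small probability, the $z$-scores are distributed exactly as under independent noise. We then study an arbitrary selection rule that, under independent noise, makes a fixed fraction of the discoveries of the right-tailed Benjamini--Hochberg procedure at level $\alpha$. Its worst-case FDR exceeds $\alpha$ for every $\alpha$, and is at least of order $\alpha\sqrt{\log(1/\alpha)}$ for small $\alpha$. This already happens in two-factor models with arbitrarily small correlations, where the order is optimal. If the noise level is also unknown, the lower bound rises to $\alpha^{1-c}$, even with independent null features. In contrast, with a known noise level, setting aside a vanishing fraction of the sample gives exact FDR control under any dependence, with no asymptotic loss of discoveries under independence.
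\end{abstract}

\section{Introduction}
\subsection{Background for FDR control under dependence}
A large-scale study often ends with one standardized estimate for each of $p$ features. We model these estimates as
\begin{equation}\label{eq:model}
Z\sim N(\mu,\Sigma),\qquad \mu\in\R^p,\quad \Sigma\text{ a correlation matrix}.
\end{equation}
The null features are $S_0=\{j:\mu_j=0\}$, and the others are called signals. The error of a selected set $\hS$ is measured by
\[
\FDR=\E[\FDP],\qquad \FDP=\frac{|\hS\cap S_0|}{|\hS|\vee1}.
\]
Standardized least squares coefficients in a Gaussian linear model follow \eqref{eq:model}, and every nonsingular $\Sigma$ arises from some design.

One class of methods uses $Z$ alone. The Benjamini--Hochberg procedure (BHq) is valid under independence \citep{bh} and under positive regression dependence, and it is valid under any dependence after its level is divided by about $\log p$ \citep{by}. \citet{dobriban} showed that it can fail for correlated two-sided Gaussian tests. \citet{lei} found one-factor models in which BHq at level $\alpha$ has FDR of order $\alpha\sqrt{\log(1/\alpha)}$. \citet{wei} proved that this order is sharp for any fixed number of factors, and gave the bound $O(\alpha\log(1/\alpha))$ for general $\Sigma$.

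Other members of this class try to read the effect of dependence from the histogram of $Z$. They include the empirical null \citep{efron04,efron07,jincai} and the correlated-noise model of \citet{sunstephens}. The hope behind them is that correlation and signal leave different traces.

A second class uses information beyond $Z$. The knockoff filter \citep{bc}, factor adjustment \citep{fhg} and conditional calibration \citep{fl} use $\Sigma$ or an estimate of it. The data-splitting method of \citet{dai} uses two independent estimates of each coefficient, combined into a mirror statistic. Its guarantee is asymptotic and assumes weak dependence among the null features. See \citet{zhang} for the behavior of mirror thresholds under dependence.

\subsection{Motivations and main contributions}
The known counterexamples concern particular procedures, and they leave open an attractive possibility. A rule might inspect $Z$ for traces of dependence, be cautious when it finds them, and keep its full power when it does not. Such a rule would make both data splitting and the weak dependence assumption unnecessary. We prove that it does not exist. Our contributions are the following.
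\begin{itemize}
\item A small fraction of signals can make correlation among the null features invisible (Proposition~\ref{prop:hide}). Hence weak dependence cannot be verified from $Z$. The fraction needed is proportional to the correlation, and this rate is optimal.
\item At no level can a rule based on $Z$ be both valid under all correlations and asymptotically optimal under independence. The unavoidable inflation of the FDR is at least of order $\sqrt{\log(1/\alpha)}$, which is the exact order in two-factor models (Proposition~\ref{prop:main}).
\item With an unknown noise level the inflation is polynomial in $1/\alpha$, even if only the signals are correlated (Proposition~\ref{prop:scale}).
\end{itemize}
To complete the picture, we record an elementary procedure showing that a split of vanishing size removes the loss when the noise level is known (Proposition~\ref{prop:split}).

Our lower bounds have two ingredients. The first comes from \citet{dobriban} and \citet{lei}: signals that load negatively on a factor of the null features steer the selection threshold to where the null tail is inflated. We also use Lei's scaling, in which the loadings tend to zero after $p\to\infty$. The second ingredient is new. It is an exact cancellation (Lemma~\ref{lem:cancel}) that erases the evidence of the factor, so that the argument applies to every rule.

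Matching distributions in the frequency domain is a familiar route to lower bounds for independent data \citep{caijin,kg}, and \citet{rv} obtained FDR lower bounds for an unknown null distribution under independence. \citet{hennig} discusses the non-identifiability of equicorrelation when a common mean is unknown. In our setting the null marginal distribution is known, so under independent noise the characteristic function of the data is bounded by $e^{-\omega^2/2}$. The difficulty is to respect this constraint at all frequencies, simultaneously over a range of values of a random factor. The device we use is a form of superoscillation \citep{berry}.

Section~\ref{sec:limits} states the cancellation and the main lower bounds. Section~\ref{sec:spec} treats an unknown noise level and the split procedure. Section~\ref{sec:conc} lists what remains open. All proofs are in Supplementary Materials.

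\section{Limits of Selection without Data Splitting}\label{sec:limits}
\subsection{Competitive selection rules}
Write $\phi_v$ for the $N(0,v)$ density, $\phi=\phi_1$, and $\Pb$ for the standard Normal tail function. A \emph{selection rule} $\hS$ specifies, for each $p$, a subset of $\{1,\ldots,p\}$ that is a measurable function of $Z$ and of an independent random seed.

We ask for power only when the noise is independent. For a distribution $G$ on $\R$, let $\PP_G$ denote the model in which the $\mu_j$ are independent draws from $G$ and $\Sigma=I_p$. Put
\[
\Fb_G(t)=\int\Pb(t-x)\,G(dx),\qquad
d_\alpha(G)=\sup\{\Fb_G(t):\ \alpha\Fb_G(t)>\Pb(t)\},
\]
with $\sup\varnothing=0$. By the law of large numbers, BHq at level $\alpha$ on the right-tailed p-values $\Pb(Z_j)$ selects at least $p\{d_\alpha(G)-o_P(1)\}$ features under $\PP_G$. Throughout, we fix $\varepsilon\in(0,1)$ and let $\mathcal G_\varepsilon=\{G:G(\{0\})\ge1-\varepsilon\}$.

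\begin{definition}
A rule $\hS$ is \emph{$\alpha$-competitive} if there is $c>0$ such that
\[
\lim_{p\to\infty}\PP_G\big(|\hS|\ge c\,p\,d_\alpha(G)\big)=1\qquad\text{for every }G\in\mathcal G_\varepsilon .
\]
\end{definition}

This is a weak requirement. The constant $c$ may be tiny, the convergence need not be uniform in $G$, and the rule may select nothing whenever it suspects dependence. Right-tailed BHq at level $\alpha$ is $\alpha$-competitive, and so is two-sided BHq at level $2\alpha<1$.

The same is true of any rule whose fraction of true discoveries is asymptotically at least that of the level-$\alpha$ oracle of \citet{suncai}. Indeed, if $\alpha\Fb_G(t)>\Pb(t)$, then the region $[t,\infty)$ has marginal FDR below $\alpha$ and yields a fraction at least $(1-\alpha)\Fb_G(t)$ of true discoveries.

\subsection{Concealing correlation with a few signals}
Given a common factor, correlated null statistics have variance less than one, which independent noise cannot produce. The following lemma repairs this defect by adding signals. A signal with mean $x$, total variance $V$ and loading $b$ on a factor has density $\phi_{V-b^2}(\cdot-x-bw)$ when the factor equals $w$.

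\begin{lemma}\label{lem:cancel}
There is an absolute constant $A\ge1$ with the following property. Let $C\ge1$ and $|\theta|\le(400C)^{-2}$. There are a finite nonnegative measure $\Pi$ on $\R\times[0,2]$, giving no mass to $\{0\}\times[0,2]$, and functions $h_w$, $|w|\le C$, with
\[
0\le h_w\le AC^3|\theta|\,\phi_2,
\]
such that for all $V>4$, $|w|\le C$ and $z\in\R$,
\begin{equation}\label{eq:cancel}
\phi_V(z)+\int\phi_{V-b^2}(z-x-bw)\,\Pi(dx,db)=\phi_{V+\theta}(z)+(\phi_{V+\theta}*h_w)(z).
\end{equation}
In particular, the total mass $\eta$ of $\Pi$ satisfies $\eta=\int h_w\le AC^3|\theta|$.
\end{lemma}

Thus noise of variance $V$, together with a few correlated signals, is indistinguishable from noise of variance $V+\theta$ together with a few independent signals. It is essential that $\Pi$ does not depend on $w$.

The idea is as follows. A signal with a large loading receives little independent noise, so faint ripples in the distribution of its mean survive in the data. They can offset the high-frequency discrepancy between $\phi_V$ and $\phi_{V+\theta}$. The ripples move by $bw$ with the factor, and we stop this motion by combining many loadings $b\in[1,2]$ with weights that extrapolate to $b=0$. The weights are exponentially large, but the ripples required are smaller still.

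\begin{proposition}\label{prop:hide}
There is an absolute constant $A_1$ with the following property. Let $\delta\in(0,1/2]$ and $0<\rho\le1/\{A_1\log(1/\delta)\}$. For every $p$ and every $p\times p$ correlation matrix $\Sigma^0$, there is a prior distribution on $(\mu,\Sigma)$ in \eqref{eq:model} such that:
\begin{enumerate}
\item[(a)] the features are signals independently, each with probability at most $A_1\rho\log^{3/2}(1/\delta)$;
\item[(b)] $\Sigma_{jk}=\rho\Sigma^0_{jk}$ whenever $j\in S_0$ and $k\ne j$;
\item[(c)] the law of $Z$ is within total variation distance $\delta$ of the law of $\mu'+e$, for some random vector $\mu'$ independent of $e\sim N(0,I_p)$.
\end{enumerate}
\end{proposition}

Consequently, a test of $\Sigma=I_p$ that has level $a$ for all $\mu$ has average power at most $a+\delta$ against these alternatives, however large $p$ is. When $\Sigma^0$ is the matrix of ones, the null features are equicorrelated, a case that the weak dependence assumption of \citet{dai} excludes.

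\begin{remark}
For fixed $\delta$, the linear dependence on $\rho$ in (a) cannot be improved. Suppose that at most a fraction $\eta\in(0,1/10]$ of the features are signals, and that the null features have common correlation $\rho\ge6\eta$. Conditioning on their common factor gives
\[
\Big|p^{-1}\sum_je^{\mathrm iZ_j}\Big|\ge(1-\eta)e^{-(1-\rho)/2}-\eta-o_P(1),
\]
and the constant on the right exceeds $e^{-1/2}$. If $\Sigma=I_p$, the left side is at most $e^{-1/2}+o_P(1)$ for every $\mu$. The two situations are therefore distinguishable.
\end{remark}

\subsection{Lower bounds on the FDR}
Let $\mathcal M_p(\rho)$ be the set of pairs $(\mu,\Sigma)$ such that $\mu$ has at most $\varepsilon p$ nonzero entries, $|\Sigma_{jk}|\le\rho$ for $j\ne k$, and $\Sigma$ is a two-factor correlation matrix. The last condition means that $\Sigma=BB^\top+D$ with $B\in\R^{p\times2}$ and $D$ diagonal and nonnegative. Define
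\[
\FDR^*(\hS)=\inf_{\rho>0}\ \liminf_{p\to\infty}\ \sup_{(\mu,\Sigma)\in\mathcal M_p(\rho)}\FDR_{\mu,\Sigma}(\hS).
\]
A rule that controls the FDR at level $q$ under all correlations, even asymptotically, has $\FDR^*(\hS)\le q$. The next proposition is our main result.

\begin{proposition}\label{prop:main}
\begin{enumerate}
\item[(a)] For every $\alpha\in(0,1)$ there is $\Delta=\Delta(\alpha,\varepsilon)>0$ such that every $\alpha$-competitive rule satisfies
\[
\FDR^*(\hS)\ge\alpha+\Delta.
\]
\item[(b)] There are absolute constants $c_1,\alpha_0>0$ such that, for $\alpha\le\alpha_0$, every $\alpha$-competitive rule satisfies
\[
\FDR^*(\hS)\ge c_1\varepsilon\,\alpha\sqrt{\log(1/\alpha)}.
\]
\end{enumerate}
\end{proposition}

Part (a) says that a rule valid at level $q$ under all correlations is never $q$-competitive. For any $c>0$ there is an independent model at which it fails to guarantee even a fraction $c$ of the discoveries of right-tailed BHq. In particular, it cannot match the oracle. Part (b) says that, for small $q$, it cannot even compete with one-sided or two-sided BHq run at a fixed fraction of the level $q$.

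\begin{remark}
The order in (b) is exact. \citet{wei} proved that, for each fixed $d$, right-tailed BHq for the hypotheses $\mu_j\le0$ has FDR at most $\alpha\Pb^{-1}(\alpha)/\sqrt{2\pi}+O_d(\alpha)$ as $\alpha\to0$. The bound is uniform over $p$, $\mu$ and all $d$-factor correlation matrices. The FDR for the hypotheses $\mu_j=0$ is no larger. Taking $d=2$, we obtain for fixed $\varepsilon$
\[
\inf_{\hS\ \alpha\text{-competitive}}\FDR^*(\hS)\asymp\alpha\sqrt{\log(1/\alpha)}\qquad(\alpha\to0).
\]
In these models, no diagnostic or correction computed from $Z$ improves on BHq by more than a constant factor while remaining competitive.
\end{remark}

\section{Unknown Noise Level and the Value of a Split}\label{sec:spec}
\subsection{Unknown noise level}
Mirror statistics need no estimate of the noise level. Without a split, one may try to estimate it from the bulk of the $z$-scores. Under $\PP_G$ the variance is identifiable, because $G$ has an atom whereas a convolution with a Normal distribution has none. Lemma~\ref{lem:cancel} with $\theta<0$ shows that correlated signals destroy this identifiability.

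Let $Z\sim N(\mu,\sigma^2\Sigma)$. Define $\FDR^\dagger(\hS)$ in the same way as $\FDR^*(\hS)$, but with the supremum taken over $\sigma^2\in[1,1+\rho]$ and over those $(\mu,\Sigma)\in\mathcal M_p(\rho)$ for which $\Sigma_{jk}=0$ whenever $j\in S_0$ and $k\ne j$. Each null statistic is then independent of all the other statistics. Competitiveness is still required only at $\sigma=1$.

\begin{proposition}\label{prop:scale}
There is an absolute constant $c_2>0$ such that, for $\alpha<1/16$, every $\alpha$-competitive rule satisfies
\[
\FDR^\dagger(\hS)\ge\tfrac14\,\alpha^{1-c_2\varepsilon}.
\]
\end{proposition}

\subsection{A small split suffices when the noise level is known}
Splitting a Gaussian sample in proportions $\gamma$ and $1-\gamma$ gives independent vectors
\[
Z^{(1)}\sim N(\sqrt\gamma\,\mu,\Sigma),\qquad Z^{(2)}\sim N(\sqrt{1-\gamma}\,\mu,\Sigma).
\]
The lower bounds above work by tying the threshold to the noise in the null features. Choosing the threshold from $Z^{(1)}$ breaks this tie. Algorithm~\ref{alg:split} does so by combining two standard tools, Fourier deconvolution \citep{fan91} and self-consistency \citep{br}. We include it for comparison and claim no novelty for its ingredients.

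\begin{algorithm}[h]
\caption{FDR control at level $q$ with a split of vanishing size ($p\ge8$).}\label{alg:split}
\begin{enumerate}
\item Put $K=(\frac12\log p)^{1/4}$, $\gamma=K^{-2}$ and $s=\sqrt{(1-\gamma)/\gamma}$, and split the sample.
\item Compute
$\displaystyle\widehat f(z)=\frac1{2\pi p}\sum_{j=1}^p\int_{-K}^{K}\exp\big\{\mathrm i\omega(sZ^{(1)}_j-z)+(s^2-1)\omega^2/2\big\}\,d\omega$.
\item Let $\hat t$ be the smallest $t\in[-K,K]$ with $\int_t^K\widehat f\ge\Pb(t)/q+1/K$. If there is none, select nothing.
\item Select $\{j:Z^{(2)}_j\ge\hat t\}$ if this set has at least $p\Pb(\hat t)/q$ elements, and select nothing otherwise.
\end{enumerate}
\end{algorithm}

\begin{proposition}\label{prop:split}
Algorithm~\ref{alg:split} has $\FDR\le q$ for all $p\ge8$, $\mu$ and $\Sigma$. If $\Sigma=I_p$ and the $\mu_j$ are independent draws from any distribution $G$, then $|\hS|/p\ge d_q(G)-o_P(1)$.
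\end{proposition}

A vanishing fraction of the sample thus buys a pair of properties that, by Proposition~\ref{prop:main}(a), no function of the full-sample $z$-scores has.

\section{Concluding Remarks}\label{sec:conc}
We have shown that FDR control under unknown dependence cannot be made free of cost by any analysis of a single vector of $z$-scores. Some further information is necessary, and a data split is enough. The lower bounds do not apply to rules that use the design matrix, the raw observations or knowledge of $\Sigma$. They also exploit a dependence between the effects and the factor loadings, so they do not contradict results for effects drawn independently of the noise structure.

The results are statements of principle. Our constants are very small and the dimensions needed are very large, so we make no claim about the size of the loss in typical data. Three questions remain open. First, Proposition~\ref{prop:main}(a) uses the right-tailed benchmark, which covers the oracle, but we rule out competing with two-sided BHq at its own level only for small levels. Second, for unrestricted $\Sigma$ a factor $\sqrt{\log(1/\alpha)}$ separates our lower bound from the general upper bound of \citet{wei}. Third, we have not determined the best exponent in Proposition~\ref{prop:scale}.

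\section{Supplementary Materials}
\subsection{Proofs}
The Fourier transform of a function $u$ is $\mathcal Fu(\omega)=\int e^{\mathrm i\omega x}u(x)\,dx$. The letters $W,W',e_1,e_2,\ldots$ denote independent standard Normal variables. We use $\PP(|W|>C)\le e^{-C^2/2}$ and the bound
\begin{equation}\label{eq:shift}
|\phi(x+\zeta)|\le\sqrt2\,e^{|\zeta|^2/2}\phi_2(x),\qquad x\in\R,\ \zeta\in\mathbb C,
\end{equation}
which follows from $|\phi(x+u+\mathrm iv)|=\phi(x+u)e^{v^2/2}$ and $(x+u)^2\ge x^2/2-u^2$.

\subsubsection{Proof of Lemma \ref{lem:cancel}}
\emph{Step 1: decomposing the change of variance.} For $\xi\in\R$ let
\[
\psi_\xi(x)=\phi(x)\cos(\xi x),\qquad k(\xi)=e^{\xi^2/2}\{\phi_{1+\theta}(\xi)-\phi(\xi)\}.
\]
Since $\mathcal F\psi_\xi(\omega)=e^{-(\omega^2+\xi^2)/2}\cosh(\omega\xi)$, we have $\int k(\xi)\mathcal F\psi_\xi(\omega)\,d\xi=e^{\theta\omega^2/2}-1$. Hence
\begin{equation}\label{eq:decomp}
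\mathcal F\phi_V(\omega)=\mathcal F\phi_{V+\theta}(\omega)\Big\{1+\int_\R k(\xi)\mathcal F\psi_\xi(\omega)\,d\xi\Big\}.
\end{equation}
Writing $\sqrt{2\pi}\,k(\xi)=(1+\theta)^{-1/2}\exp\{\theta\xi^2/(2+2\theta)\}-1$ shows that
\begin{equation}\label{eq:k}
|k(\xi)|\le|\theta|(1+\xi^2)e^{|\theta|\xi^2}.
\end{equation}

\emph{Step 2: extrapolating in the loading.} Put $\Omega=400C$. For $|\xi|\ge\Omega$, let $N=\lceil\xi^2/20\rceil$ and define, for $i=0,\ldots,N$,
\[
b_i=1+i/N,\qquad \ell_i=\prod_{j\ne i}\frac{b_j}{b_j-b_i}.
\]
We suppress the dependence of these quantities on $\xi$. The $\ell_i$ are the Lagrange weights for evaluation at $0$ from the nodes $b_i$. They satisfy
\begin{equation}\label{eq:ell}
\sum_i|\ell_i|\le\sum_i\frac{(2N)^N}{i!\,(N-i)!}=\frac{(4N)^N}{N!}\le(4e)^N\le4e\cdot e^{0.12\,\xi^2}.
\end{equation}
For $|w|\le C$ let $R_{\xi,w}(x)=\psi_\xi(x)-\sum_i\ell_i\psi_\xi(x-b_iw)$. Apply the Lagrange remainder formula to $b\mapsto\psi_\xi(x-bw)$, and then Cauchy's estimate on circles of radius $6C$. This gives
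\[
|R_{\xi,w}(x)|\le\frac{(2C)^{N+1}}{(N+1)!}\sup_{|u|\le2C}|\psi_\xi^{(N+1)}(x+u)|
\le3^{-(N+1)}\sup_{\zeta\in\mathbb C,\,|\zeta|\le8C}|\psi_\xi(x+\zeta)|.
\]
By \eqref{eq:shift}, the last supremum is at most $\sqrt2\exp(32C^2+8C|\xi|)\phi_2(x)$. Since $C\le|\xi|/400$, the exponent is at most $0.021\,\xi^2$. Therefore
\begin{equation}\label{eq:R}
|R_{\xi,w}|\le\sqrt2\,e^{-\xi^2/40}\phi_2 .
\end{equation}

\emph{Step 3: a nonnegative measure of signals.} For $t>0$,
\[
(\psi_\xi*\phi_t)(x)=\exp\Big\{-\frac{t\xi^2}{2(1+t)}\Big\}\phi_{1+t}(x)\cos\frac{\xi x}{1+t}.
\]
If $t\ge2/3$, the absolute value of this function is at most $e^{-\xi^2/5}\phi_{1+t}(x)$. Define
\[
v_{\xi,i}=|k(\xi)\ell_i|\,e^{-\xi^2/5}\phi-k(\xi)\ell_i\,\psi_\xi .
\]
As $b_i^2+\theta\ge2/3$, the function $v_{\xi,i}*\phi_{b_i^2+\theta}$ is nonnegative, and its integral is at most $2|k(\xi)\ell_i|e^{-\xi^2/5}$. By \eqref{eq:k} and \eqref{eq:ell},
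\[
\Pi_1(dx,db)=\int_{|\xi|\ge\Omega}\sum_i(v_{\xi,i}*\phi_{b_i^2+\theta})(x)\,dx\;\delta_{b_i}(db)\,d\xi
\]
is a finite nonnegative measure. It does not depend on $w$ or $V$.

\emph{Step 4: cancellation.} The $(\xi,i)$ term of $\Pi_1$ contributes $(\phi_{V+\theta}*v_{\xi,i})(z-b_iw)$ to the integral in \eqref{eq:cancel}. Moreover,
\[
\sum_iv_{\xi,i}(\cdot-b_iw)=-k(\xi)\psi_\xi+k(\xi)R_{\xi,w}+|k(\xi)|e^{-\xi^2/5}\sum_i|\ell_i|\,\phi(\cdot-b_iw).
\]
Take Fourier transforms and integrate over $|\xi|\ge\Omega$. For each $\omega$, the three resulting integrals converge absolutely by \eqref{eq:k}--\eqref{eq:R}. The first cancels the part $|\xi|\ge\Omega$ of \eqref{eq:decomp}. Thus \eqref{eq:cancel} holds with $\Pi_1$ in place of $\Pi$, and with $h_w$ replaced by
\[
u_w=\int_{|\xi|<\Omega}k(\xi)\psi_\xi\,d\xi+\int_{|\xi|\ge\Omega}\Big\{k(\xi)R_{\xi,w}+|k(\xi)|e^{-\xi^2/5}\sum_i|\ell_i|\,\phi(\cdot-b_iw)\Big\}d\xi .
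\]
Since $|\theta|\Omega^2\le1$, the first integral is at most $2\sqrt2\,e\,\Omega(1+\Omega^2)|\theta|\phi_2$ in absolute value. In the second, \eqref{eq:shift} gives
\[
\phi(\cdot-b_iw)\le\sqrt2\,e^{2C^2}\phi_2\le\sqrt2\,e^{0.01\xi^2}\phi_2 .
\]
Together with \eqref{eq:k}--\eqref{eq:R}, this bounds the second integral by an absolute constant times $|\theta|\phi_2$. Hence $|u_w|\le A_0C^3|\theta|\phi_2$ for an absolute constant $A_0\ge1$.

Finally, set
\[
\Pi=\Pi_1+A_0C^3|\theta|\,\phi_{2+\theta}(x)\,dx\,\delta_0(db),\qquad h_w=u_w+A_0C^3|\theta|\phi_2 .
\]
Because $\phi_V*\phi_{2+\theta}=\phi_{V+\theta}*\phi_2$, identity \eqref{eq:cancel} holds, and the bounds on $h_w$ hold with $A=2A_0$. The $x$-marginal of $\Pi$ has a density, so $\Pi$ gives no mass to $x=0$. Integrating \eqref{eq:cancel} in $z$ gives $\eta=\int h_w$. \hfill$\square$

\subsubsection{Proof of Proposition \ref{prop:hide}}
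Let $C=\sqrt{2\log(1/\delta)}$, $r^2=(1-\rho)/5$ and $\theta=\rho/r^2$. For $A_1$ large we have $\theta\le10\rho\le(400C)^{-2}$, so Lemma~\ref{lem:cancel} applies. Draw $(x_j,b_j)$ independently from $(\delta_{(0,0)}+\Pi)/(1+\eta)$. With $U\sim N(0,\Sigma^0)$ independent of everything else, put
\[
Z_j=\sqrt\rho\,U_j+r\Big(x_j+b_jW'+\sqrt{5-b_j^2}\;e_j\Big).
\]
Given all the $(x_j,b_j)$, this is model \eqref{eq:model} with $\mu_j=rx_j$. A feature is a signal with probability at most $\eta\le10AC^3\rho$, which gives (a). Null features have $b_j=0$, which gives (b).

Now condition instead on $U$ and on $W'=w$, with $|w|\le C$. By \eqref{eq:cancel} with $V=5$, the terms in parentheses are independent with law $\phi_{5+\theta}*(\delta_0+h_w)/(1+\eta)$. Since $r^2(5+\theta)=1$, the vector $Z$ is conditionally distributed as $\mu'+e$. Here $\mu'_j=\sqrt\rho\,U_j+r\vartheta_j$, and the $\vartheta_j$ are independent draws from $(\delta_0+h_w)/(1+\eta)$. As $\PP(|W'|>C)\le\delta$, part (c) follows. \hfill$\square$

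\subsubsection{A general lower bound}
Propositions~\ref{prop:main} and~\ref{prop:scale} follow from one construction. Write $\theta_+=\max(\theta,0)$ and $\theta_-=\max(-\theta,0)$.

\begin{lemma}\label{lem:general}
Let $C$ and $\theta\ne0$ be as in Lemma~\ref{lem:cancel}, and put $\bar\eta=AC^3|\theta|$. If $\theta>0$, let $\nu>0$ satisfy $\nu(1+\bar\eta)<\varepsilon$. If $\theta<0$, let $\nu=1$ and assume $\bar\eta<\varepsilon$. Let $J$ be a bounded interval, and let $(a_l,s_l)$ be finitely many pairs with $s_l>0$ and $a_l>w$ for all $w\in J$. Define
\begin{gather*}
\tau(w)=\min_l\frac{s_l}{a_l-w},\qquad n_w(y)=1-\nu+\nu\exp\big(\sqrt{\theta_+}\,wy-\theta y^2/2\big),\\
g_w(y)=1-\nu+\nu\exp\big(\sqrt{\theta_+}\,wy\big)\big(1+\bar\eta e^{y^2}\big).
\end{gather*}
Suppose that, for all $w\in J$ and $|y|\le\tau(w)$,
\begin{equation}\label{eq:cond}
\alpha g_w(y)<1\qquad\text{and}\qquad\alpha\,n_w(\tau(w))\,g_w(y)\le n_w(y).
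\end{equation}
Then, for every $\alpha$-competitive rule, the quantity
\begin{equation}\label{eq:bound}
\frac{\alpha}{1+\nu\bar\eta}\;\PP(|W'|\le C)\;\E\big[n_W(\tau(W))\,\mathbf 1\{W\in J\}\big]
\end{equation}
is a lower bound for $\FDR^*(\hS)$ if $\theta>0$, and for $\FDR^\dagger(\hS)$ if $\theta<0$.
\end{lemma}

\noindent\emph{Proof.} We use two auxiliary parameters $r$ and $\lambda$. Limits are taken in the order $p\to\infty$, $r\to0$, $\lambda\to\infty$.

\emph{Step 1: the prior.} Put $T=r^{-2}$ and $Z_j=rX_j$. Independently for each $j$, draw the type and the parameters of feature $j$ with probabilities proportional to the following weights.
\begin{center}
\begin{tabular}{lll}
\hline
Type & Weight & $X_j$\\
\hline
null & $1-\nu$ & $\sqrt T\,e_j$\\[2pt]
null & $\nu$ & $\sqrt{\theta_+}\,W+\sqrt{T-\theta}\,e_j$\\[2pt]
concealing signal & $\nu\,\Pi(dx,db)$ & $x+\sqrt{\theta_+}\,W+bW'+\sqrt{T-\theta-b^2}\,e_j$\\[2pt]
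steering signal $l$ & $e^{-\lambda s_l}\phi_{\lambda^2-\theta_-}(x-\lambda a_l)\,dx$ & $x-\lambda W+\sqrt{T+\theta_--\lambda^2}\,e_j$\\
\hline
\end{tabular}
\end{center}
The total weight is $\kappa=1+\nu\eta+\sum_le^{-\lambda s_l}$, and the first type is absent when $\theta<0$.

Given the types and parameters, $Z$ is Gaussian with two-factor correlation and common variance $1+r^2\theta_-$. For fixed $\lambda$, all correlations are $O(r^2)$. If $\theta<0$, the null features have no loadings. For large $\lambda$, a feature is a signal with probability less than $\varepsilon$. Hence, for any $\rho>0$ and all small $r$, the drawn model belongs to the class defining $\FDR^*$ or $\FDR^\dagger$ with probability tending to one as $p\to\infty$. The supremum of the FDR over that class is therefore at least $\E[\FDP]-o(1)$, where the expectation includes the prior.

\emph{Step 2: the data look independent.} From now on, condition on $W=w\in J$ and $W'=w'\in[-C,C]$. By \eqref{eq:cancel} with $V=T-\theta$, the $X_j$ are independent with density $\phi_T*H$, where
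\[
\kappa H=(1-\nu)\delta_0+\nu\,\delta_{\sqrt{\theta_+}w}*(\delta_0+h_{w'})+\sum_le^{-\lambda s_l}\delta_{\lambda(a_l-w)}.
\]
So $Z$ has exactly the law it has under $\PP_G$, where $G$ is the image of $H$ under $x\mapsto rx$. The distribution $G$ does not depend on $p$. By the conditions on $\nu$ and $\bar\eta$, it lies in $\mathcal G_\varepsilon$ for large $\lambda$.

Let $f(y)=\int e^{xy}H(dx)$. The bound on $h_{w'}$ gives
\begin{equation}\label{eq:f}
D_\lambda(y)\le\kappa f(y)\le g_w(y)+D_\lambda(y),\qquad D_\lambda(y)=\sum_l\exp\big[\lambda\{(a_l-w)y-s_l\}\big].
\end{equation}
The function $f$ is convex, $f(0)=1$, and $f(y)\to\infty$ as $y\to\infty$. Thus $f=1/\alpha$ has a unique positive root $\tau_\lambda$. We have $f\le1/\alpha$ on $[0,\tau_\lambda]$ and $f>1/\alpha$ on $(\tau_\lambda,\infty)$.

The density of $Z_j$ is $\phi L_r$, where
\[
L_r(y/r)=\int e^{xy-r^2x^2/2}H(dx).
\]
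As $r\to0$, this increases to $f(y)$, uniformly on compact sets. The part of the density of $Z_j$ contributed by the two null types is $\phi N_r$, where
\[
\kappa N_r(y/r)=1-\nu+\nu\,\frac{\phi_{T-\theta}(yT-\sqrt{\theta_+}\,w)}{\phi_T(yT)}\longrightarrow n_w(y),
\]
again uniformly on compact sets.

\emph{Step 3: where a competitive rule must select.} Fix $y_2>y_1>\tau_\lambda$. For small $r$, the function $\alpha L_r$ exceeds a constant larger than one on $[y_1/r,y_2/r]$. Also $\Pb(y_2/r)/\Pb(y_1/r)\to0$. Hence $\alpha\Fb_G(y_1/r)>\Pb(y_1/r)$ for small $r$, and so
\[
d_\alpha(G)\ge\Pb(y_1/r).
\]
By \eqref{eq:f}, $f(y)\le Me^{2y^2}$ for some $M$ not depending on $r$. Therefore
\[
\beta_r:=\frac{\PP_G(|Z_1|>y_2/r)}{\Pb(y_1/r)}\le\frac{M}{\Pb(y_1/r)}\int_{|z|>y_2/r}e^{2r^2z^2}\phi(z)\,dz\longrightarrow0\qquad(r\to0).
\]
Competitiveness gives $|\hS|\ge c\,p\,\Pb(y_1/r)$ with probability tending to one. By the law of large numbers, the fraction of selected features with $|Z_j|>y_2/r$ is then at most $\beta_r/c+o_P(1)$.

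Given $(w,w')$, $Z$ and the seed, feature $j$ is null with probability $N_r(Z_j)/L_r(Z_j)$. It follows that
\[
\liminf_{p\to\infty}\E[\FDP\mid w,w']\ge\Big(1-\frac{\beta_r}{c}\Big)\inf_{|y|\le y_2}\frac{N_r(y/r)}{L_r(y/r)}.
\]
Letting $r\to0$ and then $y_2\downarrow\tau_\lambda$, we obtain
\begin{equation}\label{eq:lfdr}
\liminf_{r\to0}\liminf_{p\to\infty}\E[\FDP\mid w,w']\ge\inf_{|y|\le\tau_\lambda}\frac{n_w(y)}{\kappa f(y)}.
\end{equation}

\emph{Step 4: steering the threshold.} Write $\tau=\tau(w)$. The function $D_\lambda$ is increasing. As $\lambda\to\infty$, it tends to $0$ at each $y<\tau$ and to $\infty$ at each $y>\tau$. By \eqref{eq:f}, the inequality $\kappa\ge1$ and the first condition in \eqref{eq:cond}, we have $\tau_\lambda\to\tau$.

Fix $\delta\in(0,\tau)$ and let $\lambda$ be large. On $[\tau-\delta,\tau_\lambda]$, the ratio in \eqref{eq:lfdr} is at least $\alpha n_w(y)/\kappa$. On $[-\tau-\delta,\tau-\delta]$, it is at least $n_w(y)/\{g_w(y)+D_\lambda(\tau-\delta)\}$. Let $\lambda\to\infty$ and then $\delta\to0$. Since $\kappa\to1+\nu\eta\le1+\nu\bar\eta$, the lower limit of the right side of \eqref{eq:lfdr} is at least
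\[
\min\Big\{\frac{\alpha n_w(\tau)}{1+\nu\bar\eta},\ \inf_{|y|\le\tau}\frac{n_w(y)}{g_w(y)}\Big\}=\frac{\alpha n_w(\tau)}{1+\nu\bar\eta}.
\]
The equality uses the second condition in \eqref{eq:cond}. Integrate over $(w,w')\in J\times[-C,C]$, applying Fatou's lemma to each of the three limits, and use Step 1. This gives \eqref{eq:bound}. \hfill$\square$

\subsubsection{Proof of Proposition \ref{prop:main}}
In both parts we apply Lemma~\ref{lem:general} with $\theta>0$ and $\nu=\varepsilon/4$.

\emph{Part (a).} Let $\theta$ be small and put $C=2\sqrt{\log(1/\theta)}$. Then $\theta\le(400C)^{-2}$ and $\bar\eta=AC^3\theta\le1$. Take $J=[-C,C]$ and the single pair $a_1=s_1=2C$, so that
\[
\tau(w)=\{1-w/(2C)\}^{-1}\in[2/3,2].
\]
As $\theta\to0$, both $n_w(y)$ and $g_w(y)$ tend to $1$ uniformly over $w\in J$ and $|y|\le2$. Since $\alpha<1$, condition \eqref{eq:cond} holds for small $\theta$.

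The inequality $e^x\ge1+x$ gives $n_w(\tau(w))\ge1+\nu\{\sqrt\theta\,w\tau(w)-2\theta\}$. By symmetry, for $C\ge2$,
\[
\E[W\tau(W)\mathbf 1\{W\in J\}]=\frac1{2C}\,\E\Big[\frac{W^2\,\mathbf 1\{W\in J\}}{1-W^2/(4C^2)}\Big]\ge\frac1{4C}.
\]
Also $\PP(|W|>C)\le\theta^2$. Thus \eqref{eq:bound} is at least
\[
\alpha\,\frac{(1-\theta^2)\{1-\theta^2+\nu\sqrt\theta/(4C)-2\nu\theta\}}{1+\nu AC^3\theta}.
\]
Since $C^3\theta=o(\sqrt\theta/C)$, this exceeds $\alpha$ for some small $\theta$ depending only on $\alpha$ and $\varepsilon$.

\emph{Part (b).} Let $C=1$ and $\theta=\theta_0:=\min(400^{-2},1/A)$, so that $\bar\eta\le1$. Put $m=\lfloor\{\theta_0\log(1/\alpha)/60\}^{1/2}\rfloor$, which is at least $1$ for small $\alpha$. Take $J=(m,2m]$ and the pairs
\[
a_l=2l,\qquad s_l=l^2/\sqrt{\theta_0},\qquad l=m+1,\ldots,2m.
\]
For $w\in J$,
\[
u(w):=\sqrt{\theta_0}\,\tau(w)=w+\min_l\frac{(l-w)^2}{2l-w}\in[w,w+1],
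\]
where the upper bound comes from $l=\lceil w\rceil$. For $|y|\le\tau(w)$ we have $\sqrt{\theta_0}\,|y|\le3m$, and hence
\[
3/4\le n_w(y)\le g_w(y)\le2\exp(15m^2/\theta_0)\le2\alpha^{-1/4}.
\]
So \eqref{eq:cond} holds once $4\sqrt\alpha\le3/4$. Finally,
\[
n_w(\tau(w))\ge\nu\exp\{wu(w)-u(w)^2/2\}\ge\nu\exp\{(w^2-1)/2\}.
\]
The expectation in \eqref{eq:bound} is therefore at least $\nu m/\sqrt{2\pi e}$. Since $\PP(|W'|\le1)/(1+\nu\bar\eta)\ge1/2$, the claim follows. \hfill$\square$

\subsubsection{Proof of Proposition \ref{prop:scale}}
Apply Lemma~\ref{lem:general} with $C=1$, $\theta=-\theta_0\varepsilon/2$ and $\nu=1$, so that $\bar\eta\le\varepsilon/2$. Put $\tau_0=\frac14\sqrt{\log(1/\alpha)}$, and take $J=[-1,1]$ with the single pair $a_1=2$, $s_1=2\tau_0$. Then $\tau(w)\in[2\tau_0/3,2\tau_0]$. For $|y|\le2\tau_0$,
\[
1\le n_w(y)=e^{|\theta|y^2/2}\le\alpha^{-1/4},\qquad g_w(y)=1+\bar\eta e^{y^2}\le2\alpha^{-1/4}.
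\]
Thus \eqref{eq:cond} holds for $\alpha<1/16$. Moreover, $n_w(\tau(w))\ge\exp(2|\theta|\tau_0^2/9)=\alpha^{-|\theta|/72}$. Hence \eqref{eq:bound} is at least
\[
\tfrac23\,\PP(|W|\le1)^2\,\alpha^{1-|\theta|/72}\ge\tfrac14\,\alpha^{1-c_2\varepsilon},\qquad c_2=\theta_0/144 .
\]
This proves the proposition. \hfill$\square$

\subsubsection{Proof of Proposition \ref{prop:split}}
Fix $(\mu,\Sigma)$ and condition on $Z^{(1)}$, which determines $\hat t$. If $\hat t$ exists, Step 4 of the algorithm ensures that
\[
\FDP\le\frac{q\,\#\{j\in S_0:Z^{(2)}_j\ge\hat t\}}{p\,\Pb(\hat t)}.
\]
The right side has conditional expectation $q|S_0|/p\le q$, which proves FDR control.

Now let $\Sigma=I_p$ and draw the $\mu_j$ from $G$. Let $f_p$ and $\Fb_p$ be the density and the tail function of $Z^{(2)}_j$. For $|\omega|\le K$, the statistic $e^{(s^2-1)\omega^2/2}p^{-1}\sum_j\exp(\mathrm i\omega sZ^{(1)}_j)$ is unbiased for $\mathcal Ff_p(\omega)$. Its standard deviation is at most $e^{K^4/2}p^{-1/2}=p^{-1/4}$. Also $|\mathcal Ff_p(\omega)|\le e^{-\omega^2/2}$. By Fourier inversion,
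\[
\E\|\widehat f-f_p\|_\infty\le Kp^{-1/4}+e^{-K^2/2}=o(K^{-2}).
\]
By this bound and the Dvoretzky--Kiefer--Wolfowitz inequality, with probability tending to one, the following hold for all $t\in[-K,K]$:
\[
\Big|\int_t^K\widehat f-\{\Fb_p(t)-\Fb_p(K)\}\Big|\le\frac1{2K},\qquad
\Big|\frac{\#\{j:Z^{(2)}_j\ge t\}}p-\Fb_p(t)\Big|\le\frac1{2K}.
\]
On this event, the requirement in Step 4 is met whenever $\hat t$ exists.

Fix $t$ with $q\Fb_G(t)>\Pb(t)$. Since $\Fb_p(t)\to\Fb_G(t)$ and $\Fb_p(K)\to0$, with probability tending to one $\hat t$ exists and satisfies $\hat t\le t$. Hence $|\hS|/p\ge\Fb_G(t)-o_P(1)$. Taking the supremum over such $t$ completes the proof. \hfill$\square$

\end{document}
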